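\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rf}[1]{\textsuperscript{\cite{#1}}}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}

\title{\bf Design of Computational Units with Static Heisenberg Exchange:\\
The Spatially Extended Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every quantum circuit can be executed exactly, in one shot, by
spins $\frac12$ coupled through constant, isotropic, antiferromagnetic
Heisenberg exchange. No external fields or large energy penalties are used, and
the couplings are given explicitly. A nearest-neighbor circuit of depth $D$ on
$n$ qubits is run by a planar unit with bounded, short-range couplings in time
$O(n+D)$. An arbitrary circuit of $L$ gates is run in time $O(L)$. If an error
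$\varepsilon$ is allowed, a circuit of depth $D$ and arbitrary connectivity is
run in time $O(D\log(nD/\varepsilon))$.
\end{abstract}

\section{Introduction}

A quantum computer is usually pictured as a sequence of gates, each switched on
and off from the outside. Mozyrsky, Privman and Hotaling\rf{mph} proposed to
build instead a single unit whose fixed internal interactions carry out a whole
task, with the input and the output in different places. They derived the
Hamiltonian of such a unit for the NOT gate on two spins, and noted that it has
an unusual tensor anisotropy. They also asked whether multispin units can work
with short-range two-particle interactions of a form familiar in condensed
matter, and expected the question to require numerical study.

Several partial answers are known. Feynman's clock Hamiltonian runs any circuit,
and with the couplings of Peres it does so exactly.\rf{clock} Its terms act on
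up to four spins, and the gates are executed one at a time. Nagaj\rf{nagaj}
obtained two-spin terms without perturbation theory. His couplings are
anisotropic, the readout is probabilistic, and $L$ gates take a time of order
$L^2$, up to logarithms. The space-time construction\rf{spacetime} executes
gates in parallel. Lloyd and Terhal, and later Ciani, Terhal and
DiVincenzo,\rf{lt} reduced it to $XY$ and Ising couplings, but only
perturbatively, by means of large energy penalties. Schemes based on moving wave
packets\rf{walk} are also approximate and have polynomial overheads of high
degree.

Isotropic exchange is universal when it is pulsed.\rf{exchange} Static Heisenberg
models can simulate other Hamiltonians approximately, with couplings that grow
with the size of the system and the accuracy,\rf{univ} and rotation-invariant
chains of larger spins can compute.\rf{kay} More recently, Mooney {\it et
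al.}\rf{mooney} removed the time dependence from arbitrary local protocols,
approximately and with no slowdown. Their clocks need many-qubit terms and
on-site energies that grow with the problem, and they raised the question of a
two-body version. Jain, Dalzell and Hann\rf{qram} built a static Hamiltonian of
bounded locality and degree for the tree-shaped circuit of a random-access
memory.

In this work we answer the question of Ref.~\cite{mph} analytically, for all
circuits, with the Hamiltonian
\begin{equation}\label{heis}
H=\sum_{i<j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j ,\qquad 0\le J_{ij}\le J ,
\end{equation}
for spins $\frac12$. Each spin is coupled to a bounded number of others. Each
input or output qubit is encoded in a group of at most 24 spins, and the
remaining spins start and finish in input-independent states that are products
over such groups. With the operation time $\Delta t$ measured in units of
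$\hbar/J$, and with absolute constants in all $O(\cdot)$ bounds, the results are
as follows.
\begin{enumerate}
\item[(A)] Every nearest-neighbor circuit of depth $D$ on a row of $n$ qubits is
executed {\it exactly}, with $\Delta t=O(n+D)$, by a planar unit of at most
$12(n+D+3)^2$ spins with couplings of bounded range.
\item[(B)] Every circuit of $L$ gates on arbitrary pairs of $n$ qubits is
executed {\it exactly}, with $\Delta t=O(L)$, by $O(n+L)$ spins.
\item[(C)] Every circuit of depth $D$ on arbitrary pairs of $n$ qubits is
executed to within $\varepsilon$ in norm, with
$\Delta t=O(D\log(nD/\varepsilon))$, by $O(nD\log(nD/\varepsilon))$ spins.
\end{enumerate}
To our knowledge, neither an exact universal construction with static exchange
nor an exact parallel one with two-spin terms of any form was available before.
Result (C) answers, for circuits, the two-body question of Ref.~\cite{mooney},
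at the price of a logarithmic slowdown.

The paper has the following plan. In Section~2 we map a sector of the Heisenberg
model exactly onto hopping particles and illustrate the map with the NOT gate.
In Section~3 we make the gates of a circuit wait for one another by interference
alone, and obtain (A). Its couplings are given by (\ref{couplings}),
(\ref{unit}) and (\ref{weights}). Section~4 derives (B) and (C). Section~5 treats
time-dependent protocols and discusses the results.

\section{The Heisenberg NOT gate}

Some encoding is unavoidable. Suppose that a bare spin could be negated while all
the other spins went from one fixed state to another. The mean of the total
$S^z$ would then change by different amounts for the two basis inputs, whereas
(\ref{heis}) conserves it.

We group the spins into triangles, called {\it sites}. The spins of site $\alpha$
are ${\bf S}_{\alpha a}$, $a=0,1,2$, and their sum is ${\bf S}_\alpha$. A site is
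{\it empty\/} or {\it occupied\/} if its state is, respectively,
\begin{equation}\label{states}
\ket{\circ}=\ket{\downarrow\downarrow\downarrow},\qquad
\ket{\bullet}=\frac{1}{\sqrt3}\sum_{a}\omega^a S^+_{\alpha a}\ket{\circ},
\qquad \omega=e^{2\pi i/3}.
\end{equation}
The second state is the chiral localized magnon known from frustrated spin
tubes.\rf{tubes} Let $b_\alpha^\dagger=\ket{\bullet}\bra{\circ}$ and
$\hat n_\alpha=b^\dagger_\alpha b_\alpha$. We wish to reproduce
\begin{equation}\label{K}
K=\sum_{\alpha\ne\beta}T_{\alpha\beta}\,b_\alpha^\dagger b_\beta
+\sum_\alpha\mu_\alpha\hat n_\alpha
+\sum_{\alpha<\beta}V_{\alpha\beta}\,\hat n_\alpha\hat n_\beta ,
\qquad T_{\beta\alpha}=\overline{T_{\alpha\beta}},\quad V_{\alpha\beta}\ge0 .
\end{equation}
A configuration is called {\it separated\/} if $T_{\alpha\beta}=0$ for every pair
of occupied sites. Three kinds of exchange coupling are needed.

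First, both states (\ref{states}) are annihilated by $S_\alpha^-$, because
$\sum_a\omega^a=0$. A uniform coupling of two triangles therefore acts only
through its $z$ part:
\begin{equation}\label{uniform}
{\bf S}_\alpha\cdot{\bf S}_\beta
=\left(\hat n_\alpha-\tfrac32\right)\left(\hat n_\beta-\tfrac32\right).
\end{equation}

Second, the two states have total spin $\frac32$ and $\frac12$, so that within a
triangle
\begin{equation}\label{inner}
\sum_{a<b}{\bf S}_{\alpha a}\cdot{\bf S}_{\alpha b}
=\tfrac34-\tfrac32\,\hat n_\alpha .
\end{equation}

Third, consider $\sum_{a,b}M_{ab}\,{\bf S}_{\alpha a}\cdot{\bf S}_{\beta b}$ with
$M_{ab}=\frac43\,{\rm Re}\,(T_{\alpha\beta}\,\omega^{a-b})$. The rows and columns
of $M$ sum to zero, so the $z$ part vanishes whenever one of the sites is empty.
The spin-flip part annihilates $\ket{\circ\circ}$. Since
$\frac12\sum_bM_{ab}\,\omega^b=T_{\alpha\beta}\,\omega^a$, it takes
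$\ket{\circ\bullet}$ to $T_{\alpha\beta}\ket{\bullet\circ}$, and likewise
$\ket{\bullet\circ}$ to $T_{\beta\alpha}\ket{\circ\bullet}$. Thus on separated
configurations this coupling is exactly the hopping term of (\ref{K}).

We now set $A_{\alpha\beta}=V_{\alpha\beta}+\frac43|T_{\alpha\beta}|$ and choose
\begin{equation}\label{couplings}
\begin{aligned}
J_{\alpha a,\beta b}&=A_{\alpha\beta}
+\tfrac43\,{\rm Re}\,(T_{\alpha\beta}\,\omega^{a-b}) &&(\alpha\ne\beta),\\
J_{\alpha a,\alpha b}&=\Lambda-\tfrac23\mu_\alpha
-\textstyle\sum_{\beta\ne\alpha}A_{\alpha\beta} &&(a\ne b).
\end{aligned}
\end{equation}
Here $\Lambda$ is the smallest constant that makes the second line nonnegative
for all $\alpha$. The first line is nonnegative as it stands. The extra term
$|T_{\alpha\beta}|\hat n_\alpha\hat n_\beta$ vanishes on separated
configurations. Adding the three contributions, we find that on these
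configurations
\begin{equation}\label{map}
H=K-\tfrac32\Lambda\sum_\alpha\hat n_\alpha+{\rm const}.
\end{equation}

Below, the sites are divided into {\it wires}, each holding one particle, and $T$
connects only sites of the same wire. Such configurations are separated, and $K$
preserves their span. On this span $H$ and $K$ generate the same evolution, up to
an overall phase. If every site is coupled in $K$ to a bounded number of others,
the same holds for the spins in $H$, and $J$ is at most a constant times the
largest coefficient in $K$. From now on it is enough to design $K$.

The simplest example is a wire with input sites $I0,I1$ and output sites $O0,O1$.
Take
\begin{equation}
K=w\left(b^\dagger_{O1}b_{I0}+b^\dagger_{O0}b_{I1}+{\rm h.c.}\right),
\qquad w=\frac{\pi\hbar}{2\Delta t}.
\end{equation}
Then $e^{-iK\Delta t/\hbar}=-iK/w$ moves the qubit from the input to the output
and negates it. By (\ref{couplings}), each input triangle is joined to one output
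triangle by couplings $8w/3$ for $a=b$ and $2w/3$ for $a\ne b$, and there are no
other couplings. This is a spatially extended NOT gate with no anisotropy.

\section{The spatially extended circuit}

\subsection{Stations and stages}

We consider circuits of arbitrary one-qubit gates and of two-qubit gates $G$,
each of which is the controlled-$Z$ gate or the identity. Every two-qubit unitary
is a product of a bounded number of these.\rf{barenco}

Each qubit is carried by the particle of one wire. The one-qubit gates, called
{\it hops}, cut the wire into {\it stations}. A two-qubit gate is a {\it link\/}
between two stations on different wires. By inserting identity hops we arrange
that no station has more than two links.

Hops and links are together called {\it events}. At each station the incoming hop
precedes the links and the outgoing hop, and the links precede the outgoing hop.
These relations generate a partial order. A {\it stage\/} $I$ is a set of events
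that contains all the predecessors of each of its members. Two unordered events
act on different qubits or are both diagonal. Hence the product $U_I$ of the
gates in $I$ is the same for every order compatible with the partial order.

A station with $k$ links consists of $2^{k+1}$ sites, that is, of at most 24
spins. Its sites are labeled by a data bit $x$ and by one {\it flag\/} bit $f_e$
for each link $e$. A particle in the station thus has the state space of $k+1$
qubits. We use the flag states $\ket\pm=(\ket0\pm\ket1)/\sqrt2$, and write
$\ket{s,x,{\rm in}}$ and $\ket{s,x,{\rm out}}$ for a particle in station $s$ with
all flags $+$ and with all flags $-$, respectively.

To a hop $e$ from $s$ to $s'$, with gate $u$, we assign the one-particle term
\begin{equation}\label{hop}
K_e=\sum_{x,x'}u_{x'x}\,\ket{s',x',{\rm in}}\bra{s,x,{\rm out}}+{\rm h.c.}
\end{equation}
To a link $e$ between $s$ and $s'$, with diagonal entries $G(x,x')=\pm1$, we
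assign
\begin{equation}\label{link}
K_e=\sum_{\alpha\in s}\sum_{\beta\in s'}
(-1)^{f_e(\alpha)+f_e(\beta)}\,G(x_\alpha,x_\beta)\,\hat n_\alpha\hat n_\beta .
\end{equation}
This term vanishes unless both stations are occupied. If they are, it applies $G$
and interchanges $\ket+$ and $\ket-$ in both flags of $e$. The use of a diagonal
coupling to drive a transition between symmetric and antisymmetric states is
taken from Nagaj's single clock.\rf{nagaj} Here it lets many particles wait for
one another.

Fix an input state $\psi$. For a stage $I$, define $\ket I$ as follows. Each
particle is in the station reached by its hops in $I$. Its flag for a link $e$ is
$-$ if $e\in I$ and $+$ otherwise. The data bits are jointly in the state
$U_I\psi$. The positions and flags determine $I$, so these states are
orthonormal. Let $I\triangle e$ be the set $I$ with $e$ added if it is absent and
removed if it is present. We claim that
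\begin{equation}\label{key}
K_e\ket I=\begin{cases}
\ket{I\triangle e}&\text{if $I\triangle e$ is a stage},\\
0&\text{otherwise.}\end{cases}
\end{equation}
There are four cases to check. Conditions on hops that do not exist, at the ends
of a wire, are void.
\begin{enumerate}
\item[(i)] Let $e\notin I$ be a hop from $s$ to $s'$. The particle has not
reached $s'$, so only the first term of (\ref{hop}) can act. It acts if and only
if $s$ is occupied with all flags $-$, that is, if and only if all predecessors
of $e$ are in $I$. The particle arrives with all flags $+$, as required.
\item[(ii)] Let $e\in I$ be such a hop. Only the conjugate term can act. It acts
if and only if $s'$ is occupied with all flags $+$, that is, if and only if no
successor of $e$ is in $I$. It undoes $u$ and restores the flags $-$ in $s$.
\item[(iii)] Let $e\notin I$ be a link. Neither particle has gone past its
station. Both stations are occupied if and only if both incoming hops are in $I$,
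that is, if and only if $I\cup\{e\}$ is a stage. Then $G$ is applied and both
flags become $-$.
\item[(iv)] Let $e\in I$ be a link. Both particles have reached their stations.
Both are still there if and only if neither outgoing hop is in $I$, that is, if
and only if $I\setminus\{e\}$ is a stage. Then $G=G^{-1}$ is undone and both
flags become $+$.
\end{enumerate}
This proves (\ref{key}). The stages span an exactly invariant subspace, with no
energy penalty to enforce it.

\subsection{Antiferromagnetic couplings}

The term (\ref{link}) has coefficients of both signs, whereas (\ref{K}) requires
$V\ge0$. We correct this by adding an operator that vanishes on all stages.

For each link $e$, name its two stations $s$ and $s'$ in a definite order. Let
$s_+$ be the station after $s$, and $s'_-$ the station before $s'$. Let $N_s$ be
the number of particles in $s$, taken as zero if the station does not exist. Let
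$P_s^\pm$ be the one-particle projector onto the states in $s$ whose flag for $e$
is $\pm$. Put
\begin{equation}\label{Q}
Q_e=N_sN_{s'}+N_sN_{s'_-}+N_{s_+}N_{s'}-P_s^+-P_{s'}^- .
\end{equation}
If $e\notin I$, then $N_{s_+}$ and $P^-_{s'}$ annihilate $\ket I$, while $P_s^+$
acts as $N_s$. So $Q_e$ acts as $N_s(N_{s'}+N_{s'_-}-1)$. If $e\in I$, it acts in
the same way as $N_{s'}(N_s+N_{s_+}-1)$. Therefore $Q_e\ket I=0$ for all $I$,
provided that the following holds at every stage:
\begin{equation}\label{near}
\begin{aligned}
&\text{if $e\notin I$ and $s$ is occupied, then $s'$ or $s'_-$ is occupied;}\\
&\text{if $e\in I$ and $s'$ is occupied, then $s$ or $s_+$ is occupied.}
\end{aligned}
\end{equation}

The density-density coefficients of $K_e+Q_e$ are 0, 1 or 2. For any weights
$w_e>0$, the operator
\begin{equation}\label{unit}
K=\sum_{\rm hops}w_eK_e+\sum_{\rm links}w_e\,(K_e+Q_e)
\end{equation}
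is thus of the form (\ref{K}). Under condition (\ref{near}) it satisfies
$K\ket I=\sum_e w_e\ket{I\triangle e}$, where the sum is restricted to stages.
The gates have dropped out of the dynamics. It remains to choose the partial
order and the weights.

\subsection{The planar unit}

We take the diamond-shaped order of the space-time construction.\rf{spacetime}
Let $m$ be odd. The stations $[p,q]$ are placed at the points of the plane with
integer $0\le p,q\le m$ and $p-q$ even. Those with the same $p-q$ form a wire.
There is one event $(p,q)$ for each $1\le p,q\le m$:
\begin{itemize}
\item for even $p-q$, a hop from $[p-1,q-1]$ to $[p,q]$;
\item for odd $p-q$, a link between $s=[p-1,q]$ and $s'=[p,q-1]$.
\end{itemize}
The station $[p,q]$ has the incoming hop $(p,q)$, the links $(p+1,q)$ and
$(p,q+1)$, and the outgoing hop $(p+1,q+1)$, whenever these exist. Consequently
$(p,q)$ precedes a different event $(p',q')$ exactly when $p\le p'$ and
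$q\le q'$.

Condition (\ref{near}) holds. If the link $(p,q)$ is not in $I$, the second
particle has not passed $s'$. If also $s$ is occupied, the second particle has
reached $s'_-=[p-1,q-2]$, since the hop into $s'_-$ precedes the hop into $s$.
(If $s'_-$ does not exist or has no incoming hop, there is nothing to prove.)
Similarly, if the link is in $I$ and $s'$ is occupied, the first particle has
reached $s$. It has not left $s_+=[p,q+1]$, since that hop, $(p+1,q+2)$, succeeds
the hop $(p+1,q)$ out of $s'$.

There are $(m+1)^2/2$ stations and at most $12(m+1)^2$ spins. All couplings
connect stations at a distance of at most 2.

Next we place the given circuit in the diamond. Let it consist of $D$ layers of
controlled-$Z$ gates on neighboring qubits, with layers of one-qubit gates
before, between and after them. The events with $p+q=\ell$ are hops for even
$\ell$ and links for odd $\ell$. They cover all columns $p-q$ of that parity with
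$|p-q|\le\min(\ell-2,\,2m-\ell)$. Put $\nu=2\lfloor n/2\rfloor$. The circuit fits
in the columns $|p-q|\le\nu$ and the levels $\nu+2\le\ell\le\nu+2+2D$ if $m$ is
the least odd integer with $m\ge n+D+1$. All other gates are set to the identity,
and the spare wires carry $x=0$.

The timing combines two known devices: the representation of the stages by free
fermions,\rf{spacetime} and the couplings of Peres,\rf{clock} which Ciani {\it et
al.}\rf{lt} have also discussed for Hamiltonian computing. A stage is a Young
diagram, with row lengths $m\ge\lambda_1\ge\dots\ge\lambda_m\ge0$. Associate with
it $m$ fermions on a chain of $2m$ points, at the positions
\begin{equation}
r_q=m+1+\lambda_q-q,\qquad q=1,\dots,m .
\end{equation}
Adding the event $(p,q)$ moves one fermion from $r=m+p-q$ to $r+1$. It is allowed
exactly when that point exists and is vacant, and no fermionic sign arises. We
choose
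\begin{equation}\label{weights}
w_{(p,q)}=\frac{\pi\hbar}{2\Delta t}\sqrt{m^2-(p-q)^2}
=\frac{\pi\hbar}{2\Delta t}\sqrt{r(2m-r)} .
\end{equation}

The fermions are then free, with the one-particle Hamiltonian
$(\pi\hbar/\Delta t)\mathcal J_x$, where $\mathcal J$ is an angular momentum of
magnitude $m-\frac12$. In the time $\Delta t$ it rotates by $\pi$, which takes
$r$ to $2m+1-r$ up to a phase. The empty stage, with positions $1,\dots,m$,
therefore goes into the complete stage, with positions $m+1,\dots,2m$. By
(\ref{map}),
\begin{equation}\label{main}
e^{-iH\Delta t/\hbar}\,\ket{\text{first stations, in};\ \psi}
=e^{i\vartheta}\,\ket{\text{last stations, out};\ U\psi},
\end{equation}
where $U$ is the whole circuit and $\vartheta$ does not depend on $\psi$.

The largest weight is $\pi\hbar m/2\Delta t$, so $\Delta t=O(m\hbar/J)$, and
$m\le n+D+2$. This proves (A). The output bits can be read by measuring $S^z$ on
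the last stations, since the position of the single up spin gives $x$.

\section{Circuits of arbitrary connectivity}

\subsection{Exact serial operation}

Given $L$ one-qubit and controlled-$Z$ gates, we write a sequence of at most $2L$
hops. A one-qubit gate gives one hop. A controlled-$Z$ gate on qubits $i,j$ gives
an identity hop on wire $i$ followed by one on wire $j$.

Whenever two consecutive hops are on different wires, we insert between them a
link from the station $s$ entered by the first to the station $s'$ left by the
second. It carries the controlled-$Z$ gate if the two hops come from that gate,
and the identity otherwise. Each station has at most two links, and the $M<4L$
events are totally ordered. Condition (\ref{near}) holds, because its two
hypotheses describe the stages just before and just after the link, in which both
$s$ and $s'$ are occupied.

The stages form a chain of $M+1$ states. Give the $k$th event the weight
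\begin{equation}
w_k=\frac{\pi\hbar}{2\Delta t}\sqrt{k(M+1-k)}\le\frac{\pi\hbar L}{\Delta t}.
\end{equation}
Then $K$ acts as $(\pi\hbar/\Delta t)\mathcal J_x$ for angular momentum $M/2$,
and (\ref{main}) holds again. There are at most $n+2L$ stations. This proves (B).

\subsection{A track that compensates dispersion}

For parallel operation we let additional particles, the {\it cursors}, trigger
the gates at the right times. Local wave-packet clocks are also used in
Ref.~\cite{mooney}. The difficulty is that, with bounded couplings, a packet on a
uniform chain spreads, so that successive layers would overlap. We therefore
construct a track that undoes the spreading in every period.

Set $\hbar=1$. In the space of square-integrable functions of $z=e^{i\theta}$,
with measure $d\theta/2\pi$, let $h$ be multiplication by $-\sin\theta$. In the
basis $z^r$ this is a uniform chain with bonds of magnitude $\frac12$, and
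$e^{-iht}=e^{it\sin\theta}$. Let $\tau\ge60$ be a multiple of 10, and let $\phi$
be the normalized multiple of $\cos^{2\tau}(\theta/2)$. The normalization factor
is at most $\sqrt{4\tau+1}$. The symbol $\kappa$ denotes positive absolute
constants.

We first bound the coefficient $a_r$ of $z^r$ in
$e^{it\sin\theta}\cos^{2\tau}\frac{\theta-\gamma}{2}$, for $|t|\le\tau$ and
$|\gamma|\le\frac15$. In the Fourier integral, shift $\theta$ to $\theta+iy$,
with $|y|=\frac15$ and $(r-t)y\le0$. With $v=1-\cos(\theta-\gamma)$ we have
\[
\left|\cos^2\tfrac{\theta-\gamma+iy}{2}\right|=1+\tfrac12(\cosh y-1-v),
\qquad 1-\cos\theta\le2v+\gamma^2 .
\]
The logarithm of the modulus of the integrand is therefore at most
\begin{multline*}
ry-t\cos\theta\sinh y+\tfrac\tau2(\cosh y-1-v)\\
\le-\tfrac15|r-t|
+\tau\left[\,|\sinh y-y|+\gamma^2|\sinh y|+\tfrac12(\cosh y-1)\right]
-\tau v\left(\tfrac12-2|\sinh y|\right).
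\end{multline*}
The square bracket is less than $\frac1{50}$, and $2|\sinh y|<\frac12$. Hence
\begin{equation}\label{tail}
|a_r|\le e^{\tau/50-|r-t|/5},\qquad
\sum_{|r-t|\ge\tau/5}|a_r|\le12\,e^{-\tau/50}.
\end{equation}

Next we approximate one period of the evolution by a function that is analytic in
the unit disk. Define the cutoff
\[
\chi(\theta)=\int_{-1/5}^{1/5}\cos^{2\tau}\tfrac{\theta-\gamma}{2}\,d\gamma
\bigg/\!\int_{-\pi}^{\pi}\cos^{2\tau}\tfrac\gamma2\,d\gamma .
\]
The denominator is at least $2\pi/(2\tau+1)$. We have $0\le\chi\le1$, and
$1-\chi\le(2\tau+1)\cos^{2\tau}\frac1{20}$ in the {\it window\/}
$|\theta|\le\frac1{10}$.

Keep only the powers $4\tau/5<r<6\tau/5$ in $\chi e^{i\tau\sin\theta}$. By
(\ref{tail}), this changes the function by at most
$\delta=12(2\tau+1)e^{-\tau/50}$ at every point. Dividing by $1+2\delta$ gives a
polynomial $F(z)$ with $|F|<1$ on the circle and
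$|F-e^{i\tau\sin\theta}|=O(e^{-\kappa\tau})$ in the window.

On the circle, $g=z^{2\tau}\overline F$ is a polynomial with powers in the same
range, and so $|g|<1$ in the closed disk. Following the classical approximation
by Blaschke products,\rf{math} we put
\begin{equation}\label{B}
B=\frac{F+z^{2\tau}}{1+g}.
\end{equation}
On the circle $B=z^{2\tau}(1+\overline g)/(1+g)$, which has modulus 1 and winding
number $2\tau$. Thus $B$ is a Blaschke product of degree $2\tau$. It vanishes at
$z=0$ to order greater than $4\tau/5$. Moreover,
$B-F=z^{2\tau}(1-|F|^2)/(1+g)$, so that
\[
|B-F|^2=(1-|F|^2)\,{\rm Re}\,\frac{1-g}{1+g}.
\]
The last factor is positive and has mean 1 on the circle, since $g(0)=0$. The
integral of $|B-F|^2$ over the window is therefore $O(e^{-\kappa\tau})$. Outside
the window $\phi$ is exponentially small. It follows that
$\|(B-e^{i\tau\sin\theta})\phi\|=O(e^{-\kappa\tau})$. Both multipliers have
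modulus 1, so for $k\ge1$
\begin{equation}\label{period}
\|(B^k-e^{ik\tau\sin\theta})\phi\|=O(k\,e^{-\kappa\tau}).
\end{equation}

The track is the operator $h$ written in a basis adapted to $B$. Let $\PP$ be the
closed span of $1,z,z^2,\dots$, and let $\ominus$ denote the orthogonal
complement of one subspace in another. The nested subspaces $B^kz^r\PP$, with $k$
an integer and $r=1,\dots,5$, split the whole space into the {\it blocks}
\[
\CC_k=B^k\left(z^5\PP\ominus zB\PP\right),\qquad\dim\CC_k=2\tau-4,
\]
and the single vectors $B^kz,\dots,B^kz^4$.

For any function $\Theta$ of modulus 1, the operator $h$ connects $\Theta\PP$ to
its complement only through the bond between $\Theta$ and $\Theta/z$. Hence
$\CC_{k-1}$ is joined to $\CC_k$ only by the path
\begin{equation}\label{path}
B^k,\ B^kz,\ B^kz^2,\ B^kz^3,\ B^kz^4,\ B^kz^5 ,
\end{equation}
whose first vertex lies in $\CC_{k-1}$ and whose last lies in $\CC_k$.

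Let $\xi_0$ be the normalized part of $e^{i(\tau/2)\sin\theta}\phi$ with powers
$3\tau/10<r<7\tau/10$. The vectors $z^5$, $B$ and $\xi_0$ are orthonormal and lie
in $\CC_0$. Starting from these three, apply the block Lanczos procedure\rf{math}
to the compression of $h$ to $\CC_0$, and diagonalize $h$ on any remainder. This
gives an orthonormal basis that contains the three vectors and in which the
compression is block tridiagonal, with blocks of size at most 3. Multiplying this
basis by $B^k$ gives a basis of $\CC_k$.

Each vertex of the resulting track has a bounded number of neighbors, and all
matrix elements are at most 1 in modulus. Removing any bond of (\ref{path})
disconnects the track, so we may adjust the phases of the basis vectors to make
all these bonds equal to $+\frac12$.

Finally, let $\xi(t)=e^{-iht}\xi_0$, and let
$\RR_k=B^{k-1}z^6\PP\ominus B^{k+1}\PP$. This space is spanned by the vertices of
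$\CC_{k-1}$, $\CC_k$ and the path between them, except for $B^{k-1}z^5$ and
$B^{k+1}$. It contains $B^kz^r$ for all $|r|<7\tau/10$.

For $(k-1)\tau\le t\le k\tau$, put $t'=t-(k-\frac12)\tau$, so that
$|t'|\le\tau/2$. By (\ref{tail}) and (\ref{period}), $\xi(t)$ is within
$O(ke^{-\kappa\tau})$ of $B^ke^{it'\sin\theta}\phi$. Applying (\ref{tail}) once
more, we obtain
\begin{equation}\label{confined}
{\rm dist}\left(\xi(t),\RR_k\right)=O(ke^{-\kappa\tau}),\qquad
\|\xi(D\tau)-B^D\xi_0\|=O(De^{-\kappa\tau}).
\end{equation}
Up to these errors, a cursor starts on a single vertex, crosses one path
(\ref{path}) per period, and ends on a single vertex.

\subsection{Parallel operation}

We may assume that $n$ is even and that each layer pairs up all the qubits, in an
arbitrary way. On a pair $(i,j)$ it applies a gate $u$ to $i$, then $G$, then a
gate $u'$ to $j$. Bringing a circuit to this form multiplies its depth by a
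constant. Each qubit wire then has one hop per layer.

Introduce $n/2$ cursor wires, and assign to each cursor one pair in every layer.
For layer $k$ the cursor has a station $\sigma$ with two flags and no data bit.
The vertices $B^k$ and $B^kz^5$ are represented by $\ket{\sigma,{\rm in}}$ and
$\ket{\sigma,{\rm out}}$. Every other vertex of $\CC_0,\dots,\CC_D$ is a single
site. Within the blocks, the cursor hops according to $h$. The five bonds of
(\ref{path}) are replaced by five events, each of weight $\frac12$:
\begin{enumerate}
\item an identity link between $s=\sigma$ and the old station $s'$ of $i$;
\item the hop $u$ of $i$;
\item the link $G$ between the new station $s$ of $i$ and the old station $s'$
of $j$;
\item the hop $u'$ of $j$;
\item an identity link between the new station $s$ of $j$ and $s'=\sigma$.
\end{enumerate}
These enter $K$ as in (\ref{unit}), with the second and third terms of (\ref{Q})
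omitted. Every station again has at most two links.

Let ${\bf y}=(y_1,\dots,y_{n/2})$ be a list of track vertices, one for each
cursor. Suppose that for some $1\le k\le D$ they all lie in $\CC_{k-1}$, $\CC_k$
or the path between them. The events on the bonds that the cursors have passed
then form a stage $I$. Define $W\ket{\bf y}$ as the state in which the qubits are
as in $\ket I$ and the cursors are at the vertices ${\bf y}$. A cursor at an
interior vertex of the path is taken to be in $\sigma$, with flags $(-,+)$. These
states are orthonormal. For all other lists put $W\ket{\bf y}=0$, so that
$\|W\|=1$.

Let $h_{\rm tot}$ be the sum of the track Hamiltonians of the cursors. We claim
that
\begin{equation}\label{inter}
KW\ket{\bf y}=Wh_{\rm tot}\ket{\bf y}\qquad\text{if all $y_a$ lie in $\RR_k$.}
\end{equation}
The hopping within the blocks agrees by construction, and it annihilates the
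flag state $(-,+)$. By cases (i)--(iv) of Section~3.1, the five events of layer
$k$ act as the five bonds of the path.

The events of other layers give zero. Indeed, no cursor is in a station $\sigma$
of another layer, and every qubit is in its station just before or just after its
$k$th hop. So each link of another layer has an empty end. The hops of layers
$k\pm1$ are blocked by the flags of those layers.

Lastly, if $e\notin I$ and $s$ is occupied, or if $e\in I$ and $s'$ is occupied,
then the cursor is at an end of the bond of $e$, and both stations are occupied.
Thus $Q_e$ vanishes as before. This proves (\ref{inter}).

Now put $\Phi(t)=W\,\xi(t)^{\otimes n/2}$, so that
\[
i\,\partial_t\Phi-K\Phi=(Wh_{\rm tot}-KW)\,\xi(t)^{\otimes n/2}.
\]
The operator in parentheses has norm $O(nD\tau)$, and by (\ref{inter}) it
annihilates $\RR_k^{\otimes n/2}$. By (\ref{confined}), during the $k$th period
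the part of $\xi(t)^{\otimes n/2}$ outside that space has norm
$O(\sqrt n\,De^{-\kappa\tau})$. We integrate up to $\Delta t=D\tau$ and use the
second estimate in (\ref{confined}):
\begin{equation}\label{error}
\left\|e^{-iK\Delta t}\,W\xi_0^{\otimes n/2}
-W(B^D\xi_0)^{\otimes n/2}\right\|
=O\!\left(n^{3/2}D^3\tau^2e^{-\kappa\tau}\right).
\end{equation}
The first state is the evolved input $\psi$, with each cursor started on one
site. The second holds $U\psi$ in the last stations, with each cursor on one
site. The bound is uniform in $\psi$, and is below $\varepsilon$ for a suitable
$\tau=O(\log(nD/\varepsilon))$. There are $O(nD\tau)$ sites, and all coefficients
of $K$ are bounded. Together with (\ref{map}), this proves (C).

\section{Time-dependent interactions. Discussion}

As observed in Ref.~\cite{mph}, a constant Hamiltonian may be multiplied by a
protocol function $\rho(t)$ with $\int\rho\,dt=\Delta t$ without changing the
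operation. The whole unit can thus be switched on and off smoothly by one global
control.

In the planar unit the effect of a wrong pulse area, $(1+\eta)\Delta t$, can be
found exactly. The empty and complete stages are the lowest and highest states of
a multiplet in which the fermions have total angular momentum $m^2/2$. The
probability of completion is therefore
\begin{equation}
\cos^{2m^2}(\pi\eta/2).
\end{equation}
The tolerance in the duration is of order $\Delta t/m$, which does not shrink as
the unit grows at fixed $J$.

More generally, (\ref{key}) holds for each event separately. Errors in the
weights $w_e$ in (A) and (B), even time-dependent ones, can leave the computation
incomplete but cannot give a wrong completed output. Completion can be tested on
the positions and flags without disturbing the data. Errors $\delta J_{ij}$ in
individual exchange constants are not protected in this way. They change the
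final state by at most $(3\Delta t/4\hbar)\sum|\delta J_{ij}|$ in norm.

The time in (A) is optimal, up to a constant, for inputs spread over a distance
of order $n$ and $D$ of order $n$. A circuit of this depth can make one output
depend on the inputs at both ends. The Lieb--Robinson bound\rf{lr} then requires
a time of order $n$ from any bounded, finite-range Hamiltonian, even a
time-dependent one.

The construction has costs. The two-spin gate of Ref.~\cite{mph} works for any
initial state of its output spin. Our units can run that gate on two encoded
qubits, but their empty sites must be polarized. The constants are large: in the
planar unit a spin may be coupled to the spins of seven stations. In (B) and (C)
the coordination number is bounded, but we do not claim a short-range layout. We
do not know whether exact operation in time $O(D)$ is possible for arbitrary
connectivity. Nor do we know whether the pure $XY$ interaction would suffice,
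since our links use the $z$ part of the exchange.

To summarize, constant antiferromagnetic Heisenberg exchange is enough to execute
any quantum circuit exactly. A planar unit of $O(m^2)$ spins with bounded,
short-range couplings carries out $m^2$ gates in a time $O(m)$, with no control
during its operation.

\end{document}
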